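\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{When, and by how much, can additional information hurt in directed and undirected networks?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the informational Braess' paradox (IBP), a group of selfish travelers learns of more roads and is worse off as a result. Chen, Hu, Jing and Tang determined the undirected networks with multiple origin-destination pairs on which this cannot happen, and asked about directed networks. We give a single criterion that characterizes immunity in both undirected and directed acyclic networks. If travelers may also pay type-specific surcharges, the criterion characterizes immunity in all networks, separately for each origin-destination pair. In particular, the immune undirected networks remain immune under surcharges. When the criterion fails, we determine exactly the largest loss that revealing one edge can cause, relative to the saving that the edge appears to offer. Finally, recognizing IBP-free directed networks is coNP-complete, even if the network is acyclic and each origin-destination pair has only two routes.
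\end{abstract}

\section{Introduction}\label{sec:intro}

Braess' paradox (BP) \cite{braess} says that opening a road can slow down selfish traffic. In the \emph{informational Braess' paradox} (IBP) of Acemoglu et al.\ \cite{ibp18}, the roads stay as they are, but different groups of travelers know different parts of the network. One group is told about further roads and starts to use them. The other groups react, and at the new equilibrium the informed group travels longer than before.

The networks that exclude BP are known in both the undirected and the directed case \cite{milchtaich,cdh16}, and they can be recognized in polynomial time \cite{cgs19,ms23}. For IBP, the existing characterizations concern undirected networks. Acemoglu et al.\ \cite{ibp18} settled the case of one origin-destination (OD) pair, and Chen, Hu, Jing and Tang \cite{chjt24} the case of any number of pairs. The latter authors left directed networks as an open problem.

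This paper extends their theorem to directed acyclic networks, and to all networks once travelers may have type-specific costs. It also replaces the yes-or-no answer by a tight bound on the loss. Our criterion is linear-algebraic, and we show that, unless $\mathrm{NP}=\mathrm{coNP}$, directed networks admit no efficiently verifiable description like the undirected one.

\subsection{Routing Game}

A \emph{network} is a finite loopless multigraph $G=(V,E)$ with OD pairs $(o_i,d_i)$, $i\in[n]$, where $o_i\ne d_i$. Each edge is undirected or directed, and directed edges are also called \emph{arcs}. A \emph{route} of pair $i$ is a simple $o_i$-$d_i$ path that traverses arcs forward. Every pair is assumed to have a route. We identify a route with its edge set. For $P\subseteq E$ and $w\in\R^E$, we write $\chi_P$ for the incidence vector of $P$, and $w(P)=\sum_{e\in P}w_e$.

There are $k$ types of non-atomic travelers. Type $j$ has an OD pair, a traffic rate $r_j>0$, and an \emph{information set} $E_j\subseteq E$ containing a route of that pair. It also has a vector $b^j\in\R^E_{\ge0}$ of \emph{surcharges}, which may express tolls for a class of vehicles or a dislike of certain roads. A \emph{flow} $f$ splits each $r_j$ into amounts $f^j_P\ge0$ over the routes $P\subseteq E_j$ of the pair of type $j$. Let $f_e$ be the total amount crossing $e$, in either direction. Each edge has a continuous, nonnegative and nondecreasing latency function $\ell_e$. The \emph{cost} of route $P$ to type $j$ is $\sum_{e\in P}(\ell_e(f_e)+b^j_e)$. The game is \emph{plain} if all surcharges are zero. Plain games are the model of \cite{ibp18,chjt24}.

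\begin{definition}[Equilibrium]
A flow is an \emph{equilibrium} if every type uses only routes of least cost among those in its information set.
\end{definition}

An equilibrium exists, since any flow minimizing $\sum_e\int_0^{f_e}\ell_e(x)\,dx+\sum_{j,P}f^j_P\,b^j(P)$ is one. If $f$ and $f'$ are equilibria of the same game, adding their equilibrium inequalities gives $\sum_e(\ell_e(f_e)-\ell_e(f'_e))(f_e-f'_e)\le0$. Every term is nonnegative, so $f$ and $f'$ induce the same edge latencies. Hence each type has a well-defined \emph{equilibrium cost}.

\subsection{Informational Braess' Paradox}

An \emph{information extension} replaces $E_1$ by a superset $\tilde E_1$ and changes nothing else. Let $L$ and $\tilde L$ be the equilibrium costs of type $1$ before and after the extension.

\begin{definition}[IBP]
IBP \emph{occurs at pair $i$} if type $1$ belongs to pair $i$ and $\tilde L>L$. Pair $i$ is \emph{IBP-free} if this happens in no plain game on $G$, and \emph{robustly IBP-free} if it happens in no game on $G$ at all. The network is (robustly) IBP-free if all its pairs are.
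\end{definition}

We measure the \emph{loss} $\tilde L-L$ against the \emph{apparent saving} $\sigma$ of the extension. This is $L$ minus the least cost to type $1$ of a route in $\tilde E_1$, evaluated at the old equilibrium. It is what one traveler would gain if nobody else were informed. Note that $0\le\sigma\le L$.

\subsection{IBP-free Undirected Networks}

An undirected graph with two terminals is \emph{linearly independent} (LI) if it is a single edge, a parallel connection of two LI graphs, or a series connection of a single edge and an LI graph \cite{holzman}. A \emph{block} is a maximal connected subgraph with no cut vertex of its own. Pair $i$ \emph{uses} a block $B$ of an undirected network if one of its routes contains an edge of $B$. In that case all its routes cross $B$ between the same two vertices, the \emph{terminals} of pair $i$ in $B$. Stated block by block, the main theorem of \cite{chjt24} reads as follows.

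\begin{theorem}[Chen, Hu, Jing and Tang \cite{chjt24}]\label{thm:known}
An undirected network is IBP-free if and only if every block $B$ used by some pair satisfies one of the following conditions:
\begin{itemize}
\item $B$ is a cycle;
\item all pairs using $B$ have the same set of terminals in $B$, and $B$ is LI with these terminals.
\end{itemize}
\end{theorem}

The most laborious part of its proof is the immunity of cycles, which is obtained through a long sequence of reductions and case distinctions.

\subsection{IBP-free Networks of Arbitrary Orientation}

In a directed network, the routes of different pairs need not overlap in whole blocks. We work with the following notions instead.

\begin{definition}[Fork]
A \emph{fork} of pair $i$ is an ordered pair $(P,Q)$ of distinct routes of pair $i$ such that $Q$ arises from $P$ by replacing one subpath with a path that meets $P$ only in the two ends of that subpath. A vector $u\in\R^E$ \emph{balances} the fork if $u(P)=u(Q)$.
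\end{definition}

If $(P,Q)$ is a fork, then so is $(Q,P)$. Ignoring directions, $P\cup Q$ consists of the cycle $P\triangle Q$ and two pendant paths, which may be trivial. It therefore contains no third route of the pair.

\begin{definition}[Rigid vector]
A vector $v\in\R^E$ is \emph{subordinate} to $u\in\R^E$ if $v$ vanishes on every edge on which $u$ vanishes, and $v$ balances every fork, of every OD pair, that $u$ balances. A nonzero vector $u$ is \emph{rigid} if only scalar multiples of $u$ are subordinate to it.
\end{definition}

Rigid vectors may have negative entries. Up to scaling there are finitely many of them, because each is determined by its zero set and the forks it balances.

\begin{definition}[Obstruction]
An \emph{obstruction} at pair $i$ is a triple $(u,P,Q)$, where $u$ is rigid, $(P,Q)$ is a fork of pair $i$, and
\[
0<u(P)<u(Q).
\]
Let $\kappa_i$ be the maximum of $u(P)/(u(Q)-u(P))$ over all obstructions at pair $i$, and let $\kappa_i=0$ if there is none.
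\end{definition}

For example, take Braess' network with arcs $ox,xd,oy,yd,xy$, and let $u$ be $1$ on $ox$ and $yd$ and $0$ elsewhere. This vector is rigid because it balances the fork $(oxd,oyd)$. It gives the routes of the fork $(oxd,oxyd)$ the values $1$ and $2$, so we have an obstruction.

\begin{theorem}[Main Result]\label{thm:main}
Let $G$ be a network and let $i\in[n]$.
\begin{enumerate}
\item[(a)] Pair $i$ is robustly IBP-free if and only if there is no obstruction at pair $i$.
\item[(b)] If $G$ is directed and acyclic, then pair $i$ is IBP-free if and only if there is no obstruction at pair $i$.
\item[(c)] If $G$ is undirected, then $G$ is IBP-free if and only if there is no obstruction at any pair. In particular, the networks of Theorem~\ref{thm:known} are robustly IBP-free.
\end{enumerate}
\end{theorem}

Parts (a) and (b) follow from an exact bound on the loss.

\begin{theorem}\label{thm:loss}
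If type $1$ belongs to pair $i$ and the extension adds one edge, then
\[
\tilde L-L\le\kappa_i\,\sigma .
\]
If $\kappa_i>0$, equality holds with $\sigma=1$ in some game on $G$ with affine latencies and at most $|E|$ types. When $G$ is directed and acyclic, this game can be chosen plain.
\end{theorem}

The conditions of Theorem~\ref{thm:known} can be tested in polynomial time, by looking at two OD pairs at a time. Directed networks behave differently on both counts, by Corollary~\ref{cor:local} and the next theorem.

\begin{theorem}\label{thm:hard}
Deciding whether a directed network is IBP-free is coNP-complete. It remains so for acyclic networks in which every OD pair has exactly two routes, and these two routes are internally disjoint.
\end{theorem}

The main idea is to write the change in the edge latencies as a sum of rigid vectors with consistent signs. The equilibrium conditions then pass to each summand separately. With this tool, cycles are handled in one paragraph, surcharges included. From Theorem~\ref{thm:known} we use only the ``only if'' part, and only for Theorem~\ref{thm:main}(c).

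The criterion has one limitation. For \emph{plain} games on directed networks \emph{with} directed cycles, the absence of obstructions is sufficient for immunity but not necessary (Appendix~\ref{app:example}). For that case we determine the complexity and give an exact finite test (Appendix~\ref{app:conp}), but no structural criterion.

\subsection{Related Work}

The closest results are those of \cite{ibp18,chjt24}. The immunity of undirected cycles was first asserted by Roman and Turrini \cite{roman}. Chen et al.\ \cite{chjt24} pointed out gaps in that argument and gave a different proof. Surcharges are the non-atomic version of the player-specific constants of Mavronicolas et al.\ \cite{mmmt07}.

For BP, Milchtaich \cite{milchtaich} and Chen, Diao and Hu \cite{cdh16} described the immune networks. Cenciarelli, Gorla and Salvo \cite{cgs19} and Matsubayashi and Saito \cite{ms23} gave polynomial recognition algorithms for directed graphs, the latter also for multiple pairs. Fujishige et al.\ \cite{fujishige} related immunity in general congestion games to matroids. Recently Chen, Wang and Yu \cite{cwy26} characterized the fixed strategy systems in which lowering common resource costs or demands hurts no population. They too reduce immunity to finitely many sign conditions, and they prove membership in coNP for explicitly listed strategies. Their question differs from ours, in which the strategy set of one type grows and only the cost of that type matters. Their method is to differentiate the equilibrium along a path of games.

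Rigid vectors correspond to the elementary vectors of a suitable subspace, and Lemma~\ref{lem:conformal} is Rockafellar's conformal decomposition \cite{rockafellar}. Granot and Veinott \cite{granot} used conformal decompositions of flow changes for the comparative statics of network flows. The number $\kappa_i$ is a signed relative of the circuit imbalance measures of linear programming \cite{env22}.

\paragraph{Organization.} Section~\ref{sec:pre} collects facts about rigid vectors and shortest routes. Section~\ref{sec:nec} turns an obstruction into an IBP instance. Section~\ref{sec:suf} bounds the loss and treats undirected networks, completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:loss}. Section~\ref{sec:hard} proves hardness, and Section~\ref{sec:conclude} lists open questions. The appendices contain the example with directed cycles and the proof of membership in coNP.

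\section{Preliminaries}\label{sec:pre}

A \emph{test vector} is a unit vector $\chi_{\{e\}}$, or a vector $\chi_Q-\chi_P$ where $(P,Q)$ is a fork. Thus $v$ is subordinate to $u$ exactly when every test vector orthogonal to $u$ is orthogonal to $v$. We say that $u$ \emph{conforms} to $\delta\in\R^E$ if, for every test vector $z$,
\[
z\cdot u>0\ \Rightarrow\ z\cdot\delta>0,\qquad\text{and}\qquad z\cdot u<0\ \Rightarrow\ z\cdot\delta<0 .
\]

\begin{lemma}\label{lem:conformal}
Every nonzero $\delta\in\R^E$ is a sum of rigid vectors that conform to $\delta$.
\end{lemma}
\begin{proof}
The vectors conforming to $\delta$ form a polyhedral cone $K$ containing $\delta$. This cone lies in an orthant, so it is generated by its extreme rays. Let $u$ span an extreme ray, and let $v$ be subordinate to $u$. For small $\varepsilon>0$, the numbers $z\cdot(u\pm\varepsilon v)$ have the same sign as $z\cdot u$ for all test vectors $z$. Hence $u\pm\varepsilon v\in K$, and by extremality $v$ is a multiple of $u$. So $u$ is rigid.
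\end{proof}

For the rest of this section, fix an OD pair and a set $F\subseteq E$ that contains one of its routes. A route is \emph{$w$-shortest in $F$} if it minimizes $w(\cdot)$ among the routes of this pair contained in $F$.

\begin{lemma}\label{lem:exchange}
Let $w\in\R^E_{>0}$, and let $P$ and $Q$ be $w$-shortest in $F$. Then
$\chi_Q-\chi_P=\sum_s(\chi_{P^s}-\chi_P)$
for some routes $P^s$, each of which is $w$-shortest in $F$ and forms a fork with $P$.
\end{lemma}
\begin{proof}
The $w$-distance from the origin within $F$ increases strictly along both routes. They therefore visit their common vertices in the same order, and between two consecutive common vertices their subpaths have equal length. Wherever these two subpaths differ, let $P^s$ be obtained from $P$ by substituting that one subpath of $Q$. The substituted subpath has no interior vertex on $P$, so $P^s$ is a $w$-shortest route and $(P,P^s)$ is a fork. The substitutions together turn $P$ into $Q$.
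\end{proof}

\begin{lemma}\label{lem:oneedge}
Let $w\in\R^E_{\ge0}$ and $e\in E\setminus F$. There are a $w$-shortest route $P$ in $F$ and a $w$-shortest route $Q$ in $F\cup\{e\}$ such that $P=Q$ or $(P,Q)$ is a fork.
\end{lemma}
\begin{proof}
First let $w$ be strictly positive. Take $w$-shortest routes $P$ in $F$ and $R$ in $F\cup\{e\}$, and put $\tau=w(P)-w(R)\ge0$. If $\tau=0$, take $Q=P$. Otherwise $e\in R$, and both $P$ and $R$ are shortest in $F\cup\{e\}$ for $w'=w+\tau\chi_{\{e\}}$. Apply Lemma~\ref{lem:exchange} to them and compare the $e$-coordinates. This gives a fork $(P,Q)$ with $e\in Q\subseteq F\cup\{e\}$ and $w'(Q)=w'(R)$. Then $w(Q)=w(R)$, as required.

For general $w$, add $\varepsilon>0$ to every coordinate. One of the finitely many pairs $(P,Q)$ works for a sequence of values $\varepsilon\to0$, and this pair works for $w$.
\end{proof}

The next lemma is what allows the equilibrium conditions to pass to the summands in Lemma~\ref{lem:conformal}.

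\begin{lemma}\label{lem:compare}
Let $w,w'\in\R^E_{\ge0}$. Suppose that $P$ is $w$-shortest in $F$ and $Q$ is $w'$-shortest in $F$. If $u$ conforms to $w'-w$, then $u(Q)\le u(P)$.
\end{lemma}
\begin{proof}
Add $\varepsilon$ to $w$ on the edges of $P$, and $(|E|+1)\varepsilon$ on all other edges. Every other route has an edge outside $P$, so $P$ becomes the unique shortest route. Perturb $w'$ in the same way with respect to $Q$. The set of vectors to which $u$ conforms is open, so the hypothesis on $u$ survives if $\varepsilon>0$ is small. We may thus assume that $w$ and $w'$ are strictly positive and that $P$ and $Q$ are their unique shortest routes.

Put $\delta=w'-w$ and $w_t=w+t\delta$. The length of a shortest route is a minimum of finitely many affine functions of $t$. So there are $0=t_0<\dots<t_p=1$ and routes $R_1,\dots,R_p$ such that $R_h$ is $w_t$-shortest in $F$ for all $t\in[t_{h-1},t_h]$. By uniqueness, $R_1=P$ and $R_p=Q$.

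Fix $h<p$. Lemma~\ref{lem:exchange} gives $\chi_{R_{h+1}}-\chi_{R_h}=\sum_s(\chi_{P^s}-\chi_{R_h})$, where each $(R_h,P^s)$ is a fork in $F$ with $w_{t_h}(P^s)=w_{t_h}(R_h)$. Since $w_{t_{h-1}}(P^s)\ge w_{t_{h-1}}(R_h)$, we have $\delta(P^s)\le\delta(R_h)$. Conformity yields $u(P^s)\le u(R_h)$. Summing over $s$ gives $u(R_{h+1})\le u(R_h)$, and the lemma follows.
\end{proof}

\section{Necessity Proof}\label{sec:nec}

We show that every obstruction produces a paradox. The rates are chosen so that, on the support of the rigid vector, the change in the edge flows equals that vector.

\begin{proposition}\label{pro:instance}
Let $(u,P_1,Q_1)$ be an obstruction at pair $i$, scaled so that $u(Q_1)-u(P_1)=1$. There are a game with affine latencies and at most $|E|$ types, and an extension by one edge, such that type $1$ belongs to pair $i$, $\sigma=1$ and $\tilde L-L=u(P_1)$. If $G$ is directed and acyclic, the game can be chosen plain.
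\end{proposition}
\begin{proof}
Let $S$ be the support of $u$. Consider the vectors $\chi_Q-\chi_P$ of the forks balanced by $u$. By rigidity, their restrictions to $S$ span the orthogonal complement of $u$ in $\R^S$. Put $r_1=u\cdot u>0$. The vector $u-r_1(\chi_{Q_1}-\chi_{P_1})$ is orthogonal to $u$. Hence there are forks $(P_j,Q_j)$ balanced by $u$ and numbers $r_j$, for $2\le j\le k$ with $k\le|S|$, such that
\begin{equation}\label{eq:rates}
u=\sum_{j=1}^k r_j(\chi_{Q_j}-\chi_{P_j})\quad\text{on }S .
\end{equation}
After dropping zero terms and reversing forks, we may assume that all $r_j$ are positive.

Let type $j$ have rate $r_j$ and the OD pair of $(P_j,Q_j)$. For $j\ge2$ put $E_j=P_j\cup Q_j$. Put $\tilde E_1=P_1\cup Q_1$, and obtain $E_1$ by deleting one edge of $Q_1\setminus P_1$. Thus type $j$ knows exactly the routes $P_j$ and $Q_j$, except that type $1$ initially knows only $P_1$. Let $f$ send each type $j$ along $P_j$, and let $\tilde f$ send it along $Q_j$. By \eqref{eq:rates}, $\tilde f_e-f_e=u_e$ for $e\in S$.

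Choose $h\in\R^E$ with all entries at least $\sum_jr_j$, and surcharges $b^j\ge0$, so that
\begin{equation}\label{eq:level}
(h+b^j)(P_j)=(h+b^j)(Q_j)\qquad\text{for all }j\in[k].
\end{equation}
This is possible for any such $h$, since each route of a fork has an edge outside the other. If $G$ is directed and acyclic, take a topological numbering $\pi$ of the vertices and put $h_e=(\pi(y)-\pi(x))\sum_jr_j$ for each arc $e$ from $x$ to $y$. Then all routes of a pair have the same $h$-length, and \eqref{eq:level} holds with $b^j=0$.

Define
\[
\ell_e(x)=\begin{cases}x+h_e-\tilde f_e,&e\in S,\\ h_e,&e\notin S.\end{cases}
\]
These functions are nonnegative because $\tilde f_e\le\sum_jr_j$. The vector of edge latencies is $h-u$ under $f$ and $h$ under $\tilde f$. By \eqref{eq:level}, $\tilde f$ is an equilibrium after the extension. Since $u$ balances $(P_j,Q_j)$ for $j\ge2$, and type $1$ initially has no choice, $f$ is an equilibrium before it. Finally, $\tilde L=(h+b^1)(P_1)$ and $L=\tilde L-u(P_1)$, while $Q_1$ costs $\tilde L-u(Q_1)$ under $f$. So $\sigma=u(Q_1)-u(P_1)=1$.
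\end{proof}

This proves the ``only if'' parts of Theorem~\ref{thm:main}(a) and (b). Applied to an obstruction that attains $\kappa_i$, it also proves the statements on equality in Theorem~\ref{thm:loss}.

\section{Sufficiency Proof}\label{sec:suf}

\subsection{Bounding the Loss}\label{sec:loss}

Consider any game in which type $1$ belongs to pair $i$, together with an information extension. Let $f$ and $\tilde f$ be equilibria before and after the extension, and write
\[
c_e=\ell_e(f_e),\qquad \tilde c_e=\ell_e(\tilde f_e),\qquad \delta=\tilde c-c,\qquad w_t=c+b^1+t\delta\quad(0\le t\le1).
\]
All the vectors $w_t$ are nonnegative.

\begin{lemma}\label{lem:key}
Let $0<t<1$. Let $P$ and $Q$ be routes of pair $i$ that are $w_t$-shortest in $E_1$ and in $\tilde E_1$, respectively. Then $u(P)<u(Q)$ for every nonzero $u$ that conforms to $\delta$.
\end{lemma}
\begin{proof}
If $u_e>0$, then $\delta_e>0$, and so $\tilde f_e>f_e$ because $\ell_e$ is nondecreasing. Likewise, $u_e<0$ implies $\tilde f_e<f_e$. Therefore
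\begin{equation}\label{eq:positive}
0<\sum_{e\in E}u_e(\tilde f_e-f_e)=\sum_{j=1}^k\Bigl(\sum_R\tilde f^j_R\,u(R)-\sum_Rf^j_R\,u(R)\Bigr).
\end{equation}
Suppose that type $j$ uses $R$ under $f$ and $\tilde R$ under $\tilde f$. If $j\ge2$, Lemma~\ref{lem:compare} applied to $c+b^j$ and $\tilde c+b^j$ in $E_j$ gives $u(\tilde R)\le u(R)$. So the $j$-th term of \eqref{eq:positive} is at most zero.

If $j=1$, the same lemma applied to $w_0$ and $w_t$ in $E_1$ gives $u(P)\le u(R)$. Applied to $w_t$ and $w_1$ in $\tilde E_1$, it gives $u(\tilde R)\le u(Q)$. So the first term of \eqref{eq:positive} is at most $r_1(u(Q)-u(P))$, and this number must be positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
Only the inequality remains to be proved. For $t\in[0,1]$, let $g(t)$ and $\tilde g(t)$ be the least $w_t$-lengths of a route of pair $i$ in $E_1$ and in $\tilde E_1$. These functions are continuous and piecewise affine, and
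\[
\tilde g\le g,\qquad L=g(0),\qquad \tilde L=\tilde g(1),\qquad \sigma=g(0)-\tilde g(0).
\]
If $\delta=0$, then $\tilde L=\tilde g(0)\le L$. So assume that $\delta\ne0$.

Let $t\in(0,1)$ be a point where both functions are differentiable. Since only one edge is added, Lemma~\ref{lem:oneedge} gives $w_t$-shortest routes $P$ in $E_1$ and $Q$ in $\tilde E_1$ that are equal or form a fork. The nonnegative function $s\mapsto w_s(P)-g(s)$ vanishes at $t$, so $g'(t)=\delta(P)$. Similarly, $\tilde g'(t)=\delta(Q)$.

Decompose $\delta$ as in Lemma~\ref{lem:conformal}, and let $u$ be a summand. By Lemma~\ref{lem:key}, $u(P)<u(Q)$. In particular, $(P,Q)$ is a fork. Either $u(P)\le0$, or $(u,P,Q)$ is an obstruction at pair $i$. In both cases,
\[
u(P)\le\kappa_i\bigl(u(Q)-u(P)\bigr).
\]
Adding over all summands gives $g'(t)\le\kappa_i(\tilde g'(t)-g'(t))$. Integration over $[0,1]$ now yields
\[
\tilde L-L\le g(1)-g(0)\le\kappa_i\bigl(\tilde g(1)-g(1)+\sigma\bigr)\le\kappa_i\sigma .\qedhere
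\]
\end{proof}

An arbitrary extension can be carried out one edge at a time, and $\sigma\le L$ at each step. This gives the following bound.

\begin{corollary}\label{cor:many}
If type $1$ belongs to pair $i$ and the extension adds $q$ edges, then $\tilde L\le(1+\kappa_i)^qL$.
\end{corollary}

If there is no obstruction at pair $i$, then $\kappa_i=0$ and $\tilde L\le L$ in every game. This completes the proof of Theorem~\ref{thm:main}(a) and (b).

\subsection{Undirected Networks}

\begin{lemma}\label{lem:undirected}
An undirected network that satisfies the conditions of Theorem~\ref{thm:known} has no obstruction.
\end{lemma}
\begin{proof}
Suppose that $(u,P,Q)$ is an obstruction. The cycle of any fork lies in a single block. Let $B$ be the block containing $P\triangle Q$. A vector supported on $B$ balances every fork whose cycle lies in another block. Hence the vector that agrees with $u$ on $B$ and vanishes elsewhere is subordinate to $u$. It is nonzero because $u(P)\ne u(Q)$. By rigidity, $u$ is supported on $B$. In each of the two cases below, we construct a vector $v$ supported on $B$ that is subordinate to $u$ but is not a multiple of $u$.

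\medskip\noindent\textbf{Case 1: $B$ is a cycle.}
List its vertices as $x_0,x_1,\dots,x_m=x_0$ and its edges as $e_h=x_{h-1}x_h$, so that $P$ contains $e_1,\dots,e_p$ and $Q$ contains the others. Scale $u$ so that $u(P)+u(Q)=2$. Then $0<u(P)<1$. Put $\pi_h=u_{e_1}+\dots+u_{e_h}$, so that $\pi_0=0$ and $\pi_m=2$. Let $\phi_h=1$ if $\pi_h$ is an integer, and $\phi_h=0$ otherwise. Define $v_{e_h}=\phi_h-\phi_{h-1}$.

Clearly $v$ vanishes wherever $u$ does, and its entries sum to zero. A fork with cycle $B$ splits $B$ at two vertices $x_s$ and $x_h$ with $s<h$. If $u$ balances it, then $\pi_h-\pi_s=1$. Thus $\phi_h=\phi_s$, and $v$ sums to zero on both sides of the fork. So $v$ is subordinate to $u$. But $v(P)=-1$ and $v(Q)=1$, so $v$ is not a multiple of $u$.

\medskip\noindent\textbf{Case 2: $B$ is LI, with terminals common to all pairs using it.}
We use the tree representation of LI graphs (cf.\ \cite{holzman}). There is a rooted tree with edge set $E(B)$ whose root-leaf paths are, as edge sets, exactly the paths between the terminals of $B$. This follows by induction: a parallel connection identifies two roots, and a series connection with an edge places that edge above the root.

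For a node $x$ of the tree, let $\phi(x)=1$ if the path from the root to $x$ has $u$-weight exactly $u(P)$, and $\phi(x)=0$ otherwise. The root has $\phi=0$, as $u(P)>0$. For the edge $e$ from a node $x$ to its child $y$, define $v_e=\phi(y)-\phi(x)$. Again $v$ vanishes wherever $u$ does. Every route $R$ through $B$ meets $B$ in a root-leaf path. So $v(R)=1$ if $u(R)=u(P)$, and $v(R)=0$ otherwise. Hence $v$ is subordinate to $u$. But $v(P)=1$ and $v(Q)=0$, so $v$ is not a multiple of $u$.
\end{proof}

If an undirected network is IBP-free, it satisfies the conditions of Theorem~\ref{thm:known}, and so it has no obstruction by Lemma~\ref{lem:undirected}. A network without obstructions is robustly IBP-free by Theorem~\ref{thm:main}(a), and in particular IBP-free. This proves Theorem~\ref{thm:main}(c).

\section{Hardness Proof}\label{sec:hard}

We build acyclic networks whose obstructions correspond to heavy connected subgraphs of a bipartite graph. We then encode an exact cover problem in that graph.

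\subsection{A Network Built from a Bipartite Graph}

Let $H$ be a simple bipartite graph with classes $A$ and $B$ and a root $\rho\in A$. Let its vertices have weights $\omega$, with values in $\{0,1\}$ on $A$ and in $\{0,-1\}$ on $B$, and with $\omega(\rho)=0$. Let $x_1,\dots,x_s$, where $s\ge1$, be the vertices of nonzero weight, with those in $A$ listed first. Call $\rho,x_1,\dots,x_s$ \emph{marked}, and assume that any two marked vertices are at distance at least $3$. A set $U\subseteq V(H)$ is \emph{heavy} if it contains $\rho$, induces a connected subgraph, and has $\omega(U)\ge2$.

The network $N(H)$ has an arc $e_x$ for each $x\in V(H)$, and these arcs are pairwise vertex-disjoint. It has a \emph{main} OD pair $(o_0,d_0)$, and one pair $(o_{ab},d_{ab})$ for each edge $ab$ of $H$, where $a\in A$ and $b\in B$. All origins and destinations are distinct new vertices. We lay down the routes
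\begin{align*}
P_0&:\ o_0\to e_\rho\to d_0, & Q_0&:\ o_0\to e_{x_1}\to\dots\to e_{x_s}\to d_0,\\
P_{ab}&:\ o_{ab}\to d_{ab}, & Q_{ab}&:\ o_{ab}\to e_a\to e_b\to d_{ab}.
\end{align*}
Each arrow is a new arc, called a \emph{connector}. Connectors enter an arc $e_x$ at its tail and leave it at its head.

\begin{lemma}\label{lem:routes}
$N(H)$ is acyclic and has no routes other than those listed.
\end{lemma}
\begin{proof}
Order $V(H)$ with $A$ before $B$, consistently with $x_1,\dots,x_s$. Every connector between two arcs $e_x$ goes forward in this order. Origins have no entering arcs and destinations have no leaving arcs. So $N(H)$ is acyclic.

A route other than the routes $P_{ab}$ is described by the sequence of vertices $x$ whose arcs $e_x$ it traverses. Each step of the sequence goes from some $x_h$ to $x_{h+1}$, or along an edge of $H$ from $A$ to $B$. No step enters a vertex of weight zero in $A$, and no step leaves a vertex of weight zero in $B$. Hence all interior members of the sequence are marked.

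For the main pair, the first and last members are marked too. No step can then follow an edge of $H$, so the route is $P_0$ or $Q_0$.

For the pair of an edge $ab$, the sequence runs from $a$ to $b$. Suppose that it has an interior member. If $a$ is marked, then $b$ is not, so the last step follows an edge of $H$. The member before $b$ is then a marked vertex at distance $2$ from $a$, which is impossible. By the symmetric argument, $b$ is not marked. So both the first and the last step follow edges of $H$. This too is impossible, because no step leads from $B$ to $A$. Thus the route is $Q_{ab}$.
\end{proof}

\begin{lemma}\label{lem:heavy}
$N(H)$ has an obstruction if and only if $H$ has a heavy set.
\end{lemma}
\begin{proof}
For $U\subseteq V(H)$, let $u^U$ be $1$ on the arcs $e_x$ with $x\in U\cap A$, be $-1$ on those with $x\in U\cap B$, and be $0$ on all other arcs. It balances $(P_{ab},Q_{ab})$ whenever $a$ and $b$ are both inside or both outside $U$. Also, $u^U(Q_0)=\omega(U)$.

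Let $U$ be heavy. A vector $v$ subordinate to $u^U$ satisfies $v_{e_a}=-v_{e_b}$ for every edge $ab$ inside $U$. By connectivity it is a multiple of $u^U$. So $u^U$ is rigid. Since $u^U(P_0)=1$ and $u^U(Q_0)\ge2$, we have an obstruction.

Conversely, let $(u,P,Q)$ be an obstruction. A connector $e$ of $P$ or $Q$ lies on no other route, and so in no fork balanced by $u$. If $u_e\ne0$, then $\chi_{\{e\}}$ is subordinate to $u$. Then $u$ is a multiple of $\chi_{\{e\}}$, and one of $u(P),u(Q)$ is zero, a contradiction. Thus $u$ vanishes on the connectors of $P$ and $Q$. Each $P_{ab}$ is a single connector, so the obstruction is at the main pair. Scale it so that $u_{e_\rho}=u(P_0)=1$.

Consider the subgraph of $H$ induced by $\{a\in A:u_{e_a}=1\}\cup\{b\in B:u_{e_b}=-1\}$, and let $U$ be the vertex set of its component containing $\rho$. Start with $v=u^U$. Suppose that an edge $ab$ has exactly one end in $U$ and that $u$ balances $(P_{ab},Q_{ab})$. By the choice of $U$, we have $u_{e_a}+u_{e_b}\ne0$. So $u$ is nonzero on some connector of this fork. Change $v$ on that connector so that $v$ balances the fork. This affects no other OD pair.

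After doing so for all such edges, $v$ is subordinate to $u$. As $v_{e_\rho}=u_{e_\rho}=1$, rigidity gives $v=u$. Hence $u(Q_0)=\omega(U)$. This integer is positive and differs from $u(P_0)=1$, so $U$ is heavy.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Membership in coNP is proved in Appendix~\ref{app:conp}. For hardness we use the NP-complete problem \textsc{Exact Cover by 3-Sets} \cite{gj79}. Its input is a set $X$ of $3q$ elements and a family $\mathcal T$ of triples from $X$. The question is whether $q$ of the triples cover $X$. We may assume $q\ge2$.

Start with a path $a_0b_1a_1\cdots b_{2q-2}a_{2q-2}$ and let $\rho=a_0$. The vertices $a_h$ lie in $A$ and have weight $0$. The vertices $b_h$ lie in $B$ and have weight $-1$. Add each element of $X$ as a vertex of weight $1$ in $A$. Add each triple as a vertex of weight $-1$ in $B$, adjacent to $a_{2q-2}$ and to its three elements. Finally, subdivide every edge by two vertices of weight $0$. The bipartition extends to the resulting graph $H$, and marked vertices are at distance at least $3$.

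Let $U$ be heavy, and suppose that it contains $y$ elements and $p$ triples. Since $y>0$, connectivity forces $U$ to contain every $b_h$. It also forces each element in $U$ to belong to a triple in $U$. Thus $y\le3p$ and $y\le3q$, and
\[
2\le\omega(U)=y-p-(2q-2)\le\tfrac23y-(2q-2)\le2 .
\]
So $y=3q$ and $p=q$, and the triples in $U$ form an exact cover. Conversely, take the triples of an exact cover, all elements, the initial path, and the subdivision vertices between them. This set is connected and has weight $2$, so it is heavy.

By Lemmas~\ref{lem:routes} and~\ref{lem:heavy} and Theorem~\ref{thm:main}(b), the network $N(H)$ has the required form, and it is IBP-free if and only if there is no exact cover. It can be built in polynomial time.
\end{proof}

\begin{corollary}\label{cor:local}
There are directed acyclic networks with arbitrarily many OD pairs that are not IBP-free, but become IBP-free when any one pair is removed.
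\end{corollary}
\begin{proof}
Let $H$ be a path $y_0y_1\cdots y_{2m}$ with $m\ge4$ and $\rho=y_0$. Give $y_4$ and $y_{2m}$ weight $1$, and all other vertices weight $0$. The only heavy set is $V(H)$, so $N(H)$ is not IBP-free. When a pair is removed, its connectors lie on no route and can be deleted. Removing the pair of an edge $ab$ leaves $N(H-ab)$, and $H-ab$ has no heavy set. If the main pair is removed, every remaining pair has a route that is a single connector. The argument on connectors in Lemma~\ref{lem:heavy} then shows that there is no obstruction.
\end{proof}

\section{Concluding Remark}\label{sec:conclude}

Obstructions decide IBP-freeness in undirected and directed acyclic networks, and robust IBP-freeness in all networks. Proposition~\ref{pro:instance} uses acyclicity only to find a strictly positive vector that balances every fork. Theorem~\ref{thm:main}(b) therefore holds for every network that has such a vector. It would be interesting to describe the remaining directed networks that are IBP-free without being robustly so.

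Our reduction uses many OD pairs. We do not know whether IBP-free directed networks can be recognized in polynomial time when the number of pairs is fixed.

\appendix

\section{Acyclicity Cannot Be Dropped from Theorem~\ref{thm:main}(b)}\label{app:example}

Take vertices $x,y,z$ and arcs $e_1=xy$, $e_2=xz$, $e_3=zy$, $e_4=yz$, $e_5=zx$. There are three OD pairs, each with two routes:
\[
(x,y):\ \{e_1\},\ \{e_2,e_3\};\qquad (x,z):\ \{e_2\},\ \{e_1,e_4\};\qquad (z,y):\ \{e_3\},\ \{e_1,e_5\}.
\]
We index vectors by $1,\dots,5$. The system of routes is symmetric under exchanging $e_2$ with $e_3$ and $e_4$ with $e_5$.

\begin{proposition}
This network has an obstruction and is IBP-free.
\end{proposition}
\begin{proof}
The vector $(1,1,1,0,0)$ balances the forks of $(x,z)$ and $(z,y)$, so it is rigid. It gives the routes of $(x,y)$ the values $1$ and $2$, so there is an obstruction at $(x,y)$.

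Suppose that a rigid vector $u$ gives an obstruction at $(z,y)$. Then $u_3>0$. The arc $e_5$ lies in no balanced fork, so rigidity forces $u_5=0$. Hence $u_1>0$ and $u_1\ne u_3$. The fork of $(x,y)$ must be balanced, since otherwise $\chi_{\{e_3\}}$ would be subordinate to $u$. So $u_2=u_1-u_3\ne0$. Now $(1,1,0,0,0)$ is subordinate to $u$ and is not a multiple of it, a contradiction. By symmetry and Theorem~\ref{thm:main}(a), the pairs $(z,y)$ and $(x,z)$ are IBP-free.

Suppose finally that IBP occurs at $(x,y)$ in a plain game, and use the notation of Section~\ref{sec:loss}. Type $1$ must initially know just one route $P$, and must learn the other route $Q$. We have $\tilde c(P)\ge\tilde L>L=c(P)$. Together with Lemma~\ref{lem:key} for $u=\delta$, this gives $0<\delta(P)<\delta(Q)$. Hence $\delta_1>0$ and $\delta_2+\delta_3>0$. By symmetry, assume $\delta_3>0$.

The flows on $e_1$ and $e_3$ thus both increase. Every route contains exactly one of these two arcs, except $\{e_2\}$, which contains neither. So the pair $(x,z)$ shifts flow from $\{e_2\}$ to $\{e_1,e_4\}$. Consequently $\delta_4\ge0$, and some type uses $\{e_2\}$ before and $\{e_1,e_4\}$ after the extension. This type knows both routes throughout, so
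\[
c_2\le c_1+c_4,\qquad \tilde c_1+\tilde c_4\le\tilde c_2 .
\]
It follows that $\delta_1\le\delta_2<\delta_2+\delta_3$, whence $P=\{e_1\}$ and $Q=\{e_2,e_3\}$. But $\tilde c_3\ge\delta_3>0$, so $\tilde c(Q)>\tilde c_2\ge\tilde c(P)$. Type $1$ therefore does not use $Q$, and $\tilde f$ is also an equilibrium before the extension. By uniqueness of the edge latencies, $\delta=0$, a contradiction.
\end{proof}

\section{Membership in coNP}\label{app:conp}

Write $\tilde E_j=E_j$ for $j\ge2$. A \emph{move} is a triple $(j,P,Q)$, where $P\subseteq E_j$ and $Q\subseteq\tilde E_j$ are routes of the pair of type $j$. A \emph{certificate} lists at most $|E|+1$ moves, at least one of which has $j=1$, together with the OD pairs and information sets of their types. It also gives a weight $\lambda>0$ for each move and vectors $c,\tilde c\in\R^E_{\ge0}$, subject to the following conditions.
\begin{enumerate}
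\item[(i)] For each move $(j,P,Q)$, the route $P$ is $c$-shortest in $E_j$ and $Q$ is $\tilde c$-shortest in $\tilde E_j$. If $j=1$, then also $c(P)<\tilde c(Q)$.
\item[(ii)] Let $\Delta=\sum\lambda(\chi_Q-\chi_P)$, summed over the moves. Then $\tilde c_e>c_e$ implies $\Delta_e>0$, and $\tilde c_e<c_e$ implies $\Delta_e<0$.
\end{enumerate}

\begin{lemma}
A network fails to be IBP-free if and only if it has a certificate. In that case it has a rational certificate of polynomial size.
\end{lemma}
\begin{proof}
Given a certificate, let the rate of each type be the total weight of its moves. For each move, let $f$ send $\lambda$ along $P$ and let $\tilde f$ send $\lambda$ along $Q$. Then $\tilde f_e-f_e=\Delta_e$. By (ii), there are continuous, nonnegative and nondecreasing functions with $\ell_e(f_e)=c_e$ and $\ell_e(\tilde f_e)=\tilde c_e$. By (i), both flows are equilibria of the resulting plain games, and $\tilde L>L$.

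Conversely, take a plain IBP instance with equilibria $f,\tilde f$ and latency vectors $c,\tilde c$. Whenever $f^j_P>0$ and $\tilde f^j_Q>0$, form the move $(j,P,Q)$ with weight $f^j_P\tilde f^j_Q/r_j$. Then $\Delta_e=\tilde f_e-f_e$, so (i) and (ii) hold. Append to each vector $\chi_Q-\chi_P$ a coordinate equal to $1$ if $j=1$ and to $0$ otherwise. By Carath\'eodory's theorem for cones, at most $|E|+1$ of the moves, with new positive weights, give the same weighted sum. One of them has $j=1$, so they form a certificate.

Now fix these moves and information sets, and fix the signs of all $\Delta_e$ and $\tilde c_e-c_e$. The conditions on $(\lambda,c,\tilde c)$ become a feasible homogeneous system of weak and strict linear inequalities. It has $O(|E|)$ nonnegative unknowns and coefficients in $\{0,\pm1\}$. Replace each ``$>0$'' by ``$\ge1$''. The resulting polyhedron is nonempty and has a vertex, which has polynomial size by Cramer's rule.
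\end{proof}

Condition (i) can be checked by shortest path computations with nonnegative lengths, and condition (ii) directly. Hence IBP-freeness is in coNP, which completes the proof of Theorem~\ref{thm:hard}.

\end{document}
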